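\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact tails of first-passage Brownian functionals\\ with stochastic resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tail of the first-passage functional $A_n=\int_0^{t_f}[x(\tau)]^n d\tau$ of a one-dimensional Brownian particle that is reset to $x_R>0$ at rate $r$ and absorbed at the origin. Singh and Pal proposed that for every $n>-2$ this tail is exponential, with decay length equal to the mean. We prove that for every $n>0$ it is instead a stretched exponential, $\exp(-\mathrm{const}\times A_n^{1/(n+1)})$. We obtain the asymptotic density with its exact prefactor, for any $r$, $x_R$ and initial position. For frequent resetting we derive a two-term formula whose relative error vanishes uniformly from the bulk to the far tail. It shows that an exponential law holds up to an explicit scale and ends there in a first-order transition. For $-2<n<0$ the tail is exponential, and we give its amplitude and its decay length, which in general differs from the mean.
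\end{abstract}

\section{Introduction}
\label{sec:intro}

Many observables in physics, queueing theory and computer science are integrals along a Brownian path that is stopped at its first passage to a boundary \cite{Majumdar}. A basic family is
\begin{equation}
A_n=\int_0^{t_f}[x(\tau)]^n\,d\tau,\qquad n>-2,
\end{equation}
where $t_f$ is the first-passage time to the origin. It contains the time $t_f$ itself ($n=0$) and the first-passage area ($n=1$). For free diffusion the distribution of $A_n$ is known exactly and has a power-law tail \cite{KM,MM}.

Stochastic resetting cuts off long excursions and gives $t_f$ an exponential tail \cite{EM,EMS}. Singh and Pal \cite{SP} extended the Feynman--Kac approach to first-passage functionals under resetting. They found the distribution of $A_0$, the generating function of $A_1$ and the mean of $A_n$. From a small-argument expansion for $n=1$, and an ansatz for general $n$, they concluded that the density decays as $\exp(-A_n/\langle A_n\rangle)$ for all $n>-2$. Abundo \cite{Abundo} extended the moments of the area to arbitrary starting points and to drifted motion, and took over the exponential tail. Dubey and Pal \cite{DP} computed mean functionals for the Ornstein--Uhlenbeck process.

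Work on related problems suggests that the tail can be heavier. Without an absorbing boundary, the signed area of reset Brownian motion over a fixed time has anomalous large deviations \cite{dH,Zamparo}. Smith and Majumdar \cite{SM} traced them to one long interval without resetting, and found a stretched exponential with exponent $1/2$ and a first-order condensation transition. Exact tails are also known for several Brownian areas without resetting \cite{KMM,JL}; these rest on the explicit Airy solution for $n=1$. Finally, $A_n$ is essentially a geometric sum. Such sums inherit subexponential tails from their summands \cite{FKZ}, and uniform approximations for them have been developed in queueing theory \cite{OG,DK}. To use those results one needs the tail of a summand, which here is unknown for general $n$. Moreover, the law of a summand changes with the resetting parameters.

The model is that of \cite{SP}. A particle with diffusion coefficient $1/2$ starts at $x_0>0$, jumps to $x_R>0$ at rate $r>0$, and is absorbed at $0$. We use the dimensionless quantities
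\begin{equation}
b_0=\sqrt{2r}\,x_0,\qquad b=\sqrt{2r}\,x_R,\qquad A=r(2r)^{n/2}A_n,
\end{equation}
and write $P(A)$ for the density of $A$. The symbol $\simeq$ always means that the ratio of the two sides tends to one. For $n>0$ we set
\begin{gather}
s=\int_0^1\sqrt{1-z^n}\,dz=\frac{\sqrt\pi\,\Gamma(1+1/n)}{2\,\Gamma(3/2+1/n)},\qquad
\beta=\frac1{n+1},\qquad K_n=\sqrt{\frac{2n}{(n+1)s}},\nonumber\\
F(A)=c_nA^{\beta},\qquad c_n=(n+1)\Big(\frac sn\Big)^{n/(n+1)},\qquad
W=\sinh b_0+(1-e^{-b_0})\,e^{b}\sinh b .
\end{gather}
We prove three results.
\begin{enumerate}
\item[(i)] \textit{Tail for $n>0$.} For all $b_0,b>0$, as $A\to\infty$,
\begin{equation}
P(A)\simeq W K_n\,F'(A)\,e^{-F(A)} .
\label{main}
\end{equation}
In particular $A_n$ has no finite exponential moment, so the exponential tail proposed in \cite{SP} fails for every $n>0$.

\item[(ii)] \textit{Crossover for $n>0$.} Let $b_0=b\to\infty$, let $a=\langle A\rangle\simeq b^ne^b$, and put $A_c=(c_na)^{(n+1)/n}$. There is a rate $\lambda_b\simeq1/a$, defined in Sec.~\ref{sec:cross}, such that uniformly in $A\ge e^{3b/4}$
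\begin{equation}
P(A)\simeq\frac{e^{-\lambda_bA}}{a}+\Theta\Big(A-\frac{A_c}2\Big)\,\frac{WK_nF'(A)\,e^{-F(A)}}{[1-aF'(A)]^2},
\label{cross}
\end{equation}
where $\Theta$ is the step function. The excluded range $A<e^{3b/4}$ has vanishing probability.

\item[(iii)] \textit{Tail for $-2<n<0$.} For all $b_0,b>0$ we have $P(A)\simeq R\,e^{-\lambda_*A}$, with $\lambda_*$ and $R$ given in Eqs.~\eqref{root} and \eqref{neg}. In general $\lambda_*\neq1/\langle A\rangle$.
\end{enumerate}
Together with the exact solution for $n=0$ in \cite{SP}, this gives the tail for all $n>-2$. Our method adapts two ideas from the theory of the anharmonic oscillator: continuation in the coupling by complex scaling \cite{Simon}, and evaluation of the discontinuity across the cut as a tunnelling amplitude \cite{BW}.

Sec.~\ref{sec:form} sets up the generating function. We derive (i) in Sec.~\ref{sec:pos}, (ii) in Sec.~\ref{sec:cross} and (iii) in Sec.~\ref{sec:neg}, and conclude in Sec.~\ref{sec:concl}. Three technical estimates are proved in the appendices.

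\section{General formulation}
\label{sec:form}

We measure lengths in units of $1/\sqrt{2r}$ and times in units of $1/r$. The diffusion then has generator $d^2/dx^2$ and the resetting rate is one. Below, $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line.

Call an \emph{attempt} the part of a trajectory that runs from a point $x$ until the next reset or absorption, and let $X$ be its contribution to $A$. Define
\begin{equation}
\psi(p,x)=\langle e^{-pX};\text{absorbed}\rangle_x,\qquad
\phi(p,x)=\langle e^{-pX};\text{reset}\rangle_x .
\label{def}
\end{equation}
At $p=0$ these equal $e^{-x}$ and $1-e^{-x}$. Successive attempts are independent, and all but the first start from $b$. Summing the geometric series gives the generating function $Q=\langle e^{-pA}\rangle$:
\begin{equation}
Q(p,b_0)=\psi(p,b_0)+\phi(p,b_0)\,\frac{\psi(p,b)}{\Delta(p)},\qquad \Delta(p)=1-\phi(p,b).
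\label{renewal}
\end{equation}
This solves the backward equation of \cite{SP}. For $b_0=b$ it reduces to $Q=\psi(p,b)/\Delta(p)$.

Let $q(x)=1+px^n$. By the Feynman--Kac formula, $\psi$ is the decaying solution of $\psi''=q\psi$ with $\psi(0)=1$. Let $u$ solve the same equation with $u(0)=0$ and $u'(0)=1$. Its Volterra series converges for $n>-2$ and is entire in $p$. The Dirichlet Green's function of $-d^2/dx^2+q$ then gives
\begin{equation}
G_p(x,y)=u(p,x_<)\,\psi(p,x_>),\qquad \phi(p,x)=\int_0^\infty G_p(x,y)\,dy,
\label{green}
\end{equation}
where $x_<=\min(x,y)$ and $x_>=\max(x,y)$.

Appendix~\ref{app:A} shows that $G_p$, $\psi$ and $\phi$ are analytic for $p\notin(-\infty,0]$. It also shows that for $|\arg p|\le2\pi/3$
\begin{align}
|G_p(x,y)|&\le C\exp\Big(-c\,\Big|\int_x^y\sqrt{1+|p|z^n}\,dz\Big|\Big),\label{Gbound}\\
|\psi(p,x)|&\le C\,|\psi(p,x_1)|\Big(1+\int_{x_1}^{x_1+1}|q|\Big)^{1/2}\exp\Big(-c\int_{x_1}^x\sqrt{1+|p|z^n}\,dz\Big).\label{psibound}
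\end{align}
Here $0<x_1<x$, and $x_1=0$ is allowed when $n>0$. For $\Re p\ge0$ we have $|\psi|\le1$ and $|\Delta|\ge e^{-b}$. Hence $Q$ is integrable on the imaginary axis, and $A$ has the continuous density
\begin{equation}
P(A)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{pA}\,Q(p,b_0)\,dp .
\label{bromwich}
\end{equation}

\section{Functional $A_n$ with $n>0$}
\label{sec:pos}

For $n>0$, the singular behaviour at $p=0$ is carried by two functions of $p$ alone. Let $v''=qv$ and $w''=qw+1$, with $v(0)=1$ and $v'(0)=w(0)=w'(0)=0$. Like $u$, these functions are entire in $p$ and real for real $p$. Comparing initial values at $x=0$ gives
\begin{equation}
\psi=v+m(p)\,u,\qquad \phi=N(p)\,u-w,
\label{decomp}
\end{equation}
where $m(p)=\partial_x\psi(p,0)$ and $N(p)=\int_0^\infty\psi(p,y)\,dy$.

Appendix~\ref{app:B} shows that $m$ and $N$ continue analytically to $|\arg p|<\pi+n\pi/4$. It also shows that for every $M$, as $p\to0$ with $|\arg p|\le\pi+n\pi/8$,
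\begin{equation}
m(p)=\sum_{k<M}m_kp^k+O(|p|^M),\qquad N(p)=\sum_{k<M}N_kp^k+O(|p|^M).
\label{expansion}
\end{equation}
Thus $\psi$ and $\phi$ have boundary values at $p=-\lambda+i0$, $\lambda>0$. There
\begin{equation}
\Im\psi=u\,\Im m,\qquad \Im\phi=-\pi u\,\nu(\lambda),\qquad \nu(\lambda):=-\frac1\pi\Im N(-\lambda+i0).
\label{imag}
\end{equation}

Now fix $b$ and $b_0$. By Eq.~\eqref{Gbound}, $\phi$ is bounded for $|\arg p|\le2\pi/3$. By Cauchy's estimate, $p\,\partial_p\phi$ is therefore bounded for $|\arg p|\le7\pi/12$. Since $|\phi(p,b)|\le1-e^{-b}$ on the imaginary axis, there is an angle $\alpha>\pi/2$ such that $|\Delta|\ge e^{-b}/2$ for $|\arg p|\le\alpha$. By Eq.~\eqref{expansion}, the same bound holds on a cut disc $|p|\le\delta$, $|\arg p|\le\pi$.

We may therefore deform the contour in Eq.~\eqref{bromwich} into three parts: the two edges of the cut $[-\delta,0]$, the arcs $|p|=\delta$ with $\alpha\le|\arg p|\le\pi$, and the rays $\arg p=\pm\alpha$ with $|p|\ge\delta$. On the rays $Q$ decays exponentially in $|p|^{1/2}$, by Eq.~\eqref{psibound}. We obtain
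\begin{equation}
P(A)=\int_0^\delta\rho(\lambda)\,e^{-\lambda A}\,d\lambda+O\big(e^{-\delta|\cos\alpha|A}\big),\qquad
\rho(\lambda)=-\frac1\pi\Im Q(-\lambda+i0,b_0).
\label{cut}
\end{equation}
Eq.~\eqref{imag} gives
\begin{equation}
\Im\frac{\psi(p,b)}{\Delta}=u(p,b)\,\frac{\Im m\,\Re\Delta-\pi\nu\,\Re\psi(p,b)}{|\Delta|^2}.
\label{imQ}
\end{equation}
As $\lambda\to0$ we have $u\to\sinh x$, $\psi\to e^{-x}$, $\phi\to1-e^{-x}$ and $\Delta\to e^{-b}$. Taking the imaginary part of Eq.~\eqref{renewal} then yields
\begin{equation}
\rho(\lambda)=[W+o(1)]\,\nu(\lambda)+O(|\Im m|).
\label{rho}
\end{equation}
It remains to find $\nu$ and $\Im m$. We first treat the area, where the calculation is explicit.

\subsection{$n=1$}

Here $\psi=\Ai(p^{-2/3}+p^{1/3}x)/\Ai(p^{-2/3})$. Introduce
\begin{equation}
\Omega(\xi)=\Bi(\xi)-i\Ai(\xi)=2e^{-i\pi/6}\Ai(\xi e^{-2\pi i/3}),
\label{Omega}
\end{equation}
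and let $\zeta=\lambda^{-2/3}$. Using $\int_0^\infty\Ai=1/3$, we find at $p=-\lambda+i0$
\begin{equation}
m=-\lambda^{1/3}\frac{\Omega'(\zeta)}{\Omega(\zeta)},\qquad
N=\frac{\lambda^{-1/3}}{\Omega(\zeta)}\Big[\int_0^\zeta\Omega(\xi)\,d\xi-\frac{2i}3\Big].
\end{equation}
The large-argument forms of the Airy functions give $\Im m\simeq-e^{-4/(3\lambda)}$ and $\nu\simeq(\pi\lambda)^{-1/2}e^{-2/(3\lambda)}$. Eqs.~\eqref{cut} and \eqref{rho} then give
\begin{equation}
P(A)\simeq W\int_0^\infty\frac{e^{-\lambda A-2/(3\lambda)}}{\sqrt{\pi\lambda}}\,d\lambda=\frac{W}{\sqrt A}\,e^{-\sqrt{8A/3}} .
\label{area}
\end{equation}
The constant in the exponent agrees with the cost of one long interval found in \cite{SM}.

\subsection{General $n\ (>0)$}

For general $n$ we do not need an explicit solution. At $p=-\lambda$, the function $q$ changes sign at the distant turning point $L=\lambda^{-1/n}$, and $\int_0^L\sqrt q\,dy=sL$. Appendix~\ref{app:C} proves that as $\lambda\to0$
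\begin{equation}
\Im m\simeq-e^{-2sL},\qquad \nu(\lambda)\simeq\sqrt{\frac{L}{\pi n}}\;e^{-sL}.
\label{tunnel}
\end{equation}
For $n=1$ this reproduces the explicit result above. It follows that $\rho\simeq W\nu$.

The exponent $\lambda A+s\lambda^{-1/n}$ attains its minimum $F(A)$ at $\lambda=F'(A)$. With $\lambda=zF'(A)$ it becomes $F(A)g(z)$, where
\begin{equation}
g(z)=\beta z+(1-\beta)z^{-1/n},\qquad g(1)=1,\quad g'(1)=0,\quad g''(1)=1/n .
\end{equation}
The function $g$ is strictly convex, and $sL=(1-\beta)F(A)$ at $z=1$. Laplace's method therefore gives
\begin{equation}
\int_0^\delta\nu(\lambda)\,e^{-\lambda A}\,d\lambda\simeq K_nF'(A)\,e^{-F(A)} .
\label{laplace}
\end{equation}
For each $\varepsilon>0$, the region $|z-1|>\varepsilon$ contributes a relative amount $O(e^{-c_\varepsilon F(A)})$ with $c_\varepsilon>0$. The remainder in Eq.~\eqref{cut} is exponentially small in $A$, so Eq.~\eqref{main} follows.

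The amplitude $W$ has a simple interpretation. A large $A$ comes from one long attempt, and an attempt that starts at $x$ enters with weight $\sinh x$. The first attempt starts at $b_0$, and on average $(1-e^{-b_0})e^b$ further attempts start at $b$.

Integrating Eq.~\eqref{main} gives, for large $A$ and large $k$ respectively,
\begin{equation}
\int_A^\infty P(A')\,dA'\simeq WK_ne^{-F(A)},\qquad
\langle A^k\rangle\simeq WK_n\,\frac{\Gamma\big(1+(n+1)k\big)}{c_n^{(n+1)k}} .
\end{equation}
All moments are finite, but the Taylor series of $Q$ at $p=0$ has zero radius of convergence. The approximation $Q\approx1/(1+p\langle A\rangle)$ used in \cite{SP} reproduces the first two terms of this series. The tail, however, is set by the discontinuity in Eq.~\eqref{tunnel}, which is smaller than every power of $p$.

\section{Crossover under frequent resetting}
\label{sec:cross}

The simulations reported in \cite{SP} agree well with an exponential. To explain this we take $n>0$ and $b_0=b\to\infty$, so that $W=e^b\sinh b$. In this section $\psi=\psi(p,b)$, and all error terms are uniform in $p$, $\lambda$ and $A$ over the ranges stated.

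The mean number of attempts is $e^b$, so $a=e^b\langle X\rangle_b$, where $\langle X\rangle_b=\int_0^\infty G_0(b,y)y^ndy\simeq b^n$. An attempt lasts at most an exponential time $T$, and $X\le T(b+\max_{t\le T}|B_t|)^n$, where $B_t$ is the Brownian displacement. Hence $\langle X^k\rangle_b=O(b^{nk})$, and H\"older's inequality gives, for any $\varepsilon>0$,
\begin{equation}
\langle X^k;\text{absorbed}\rangle_b=O\big(b^{nk}e^{-(1-\varepsilon)b}\big),\qquad
\mu:=\langle X;\text{reset}\rangle_b=ae^{-b}\big[1+O(e^{-(1-\varepsilon)b})\big].
\label{mom}
\end{equation}

\subsection{Deformation of the contour}

We first consider the sector $|\arg p|\le2\pi/3$. There Eq.~\eqref{psibound} gives $|\psi|\le Ce^{-cb-c|p|^{1/2}}$. Integrating the equation for $G_p$ over $y$ gives $\int_0^\infty G_p(b,y)q(y)\,dy=1-\psi$. Combining this with Eqs.~\eqref{green} and \eqref{Gbound},
\begin{equation}
(1+pb^n)\Delta=\psi+pb^n+p\int_0^\infty G_p(b,y)(y^n-b^n)\,dy=\psi+pb^n[1+O(1/b)].
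\end{equation}
Choose $0<\eta<\min(c,1/2)$ and put $p_0=e^{-\eta b}$. For large $b$, it follows that $|\Delta|\ge p_0/4$ when $|p|\ge p_0$ in this sector.

Next let $|p|\le2p_0$ and $|\arg p|\le\pi+n\pi/8$. On the disc $|p|\le b^{-n}$ we have $|q|\le2$ throughout $[0,b]$. The entire functions $u,v,w$ at $x=b$ are therefore bounded by $Ce^{2b}$ on that disc. Cauchy's estimates and Eqs.~\eqref{decomp} and \eqref{expansion} show that $\psi$ and $\phi(p,b)$ are polynomials in $p$ of degree less than $M$, up to an error $O(e^{2b}|pb^n|^M)$. Letting $p\to0^+$ identifies the coefficients with the moments of $X$ in Eq.~\eqref{def}. We fix $M$ so large that the error is $O(e^{-b}|pb^n|^2)$. Then Eq.~\eqref{mom} gives
\begin{equation}
\psi=e^{-b}+O\big(|p|b^ne^{-b/2}\big),\qquad \Delta=e^{-b}+\mu p+O\big(|p|^2b^{2n}\big).
\label{small}
\end{equation}
Another application of Cauchy's estimate gives $\Delta'(p)\simeq\mu$ for $|p|\le p_0$ and $|\arg p|\le\pi$.

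Now take $\delta=e^{-2b/3}$. For $\delta\le|p|\le p_0$, Eq.~\eqref{small} gives $|\Delta|\ge\mu|p|/2$. The cut disc $|p|\le\delta$ is also free of zeros. For $\Re p\ge0$ this is already known. For $\Re p<0\le\Im p$,
\begin{equation}
\Im\Delta(p)=\Im\Delta(\Re p+i0)+\int_0^{\Im p}\Re\Delta'(\Re p+it)\,dt>0,
\end{equation}
because $\Im\Delta=\pi u\nu>0$ on the cut. The lower half follows by conjugation.

We can thus use the contour of Sec.~\ref{sec:pos} with $\alpha=2\pi/3$. On its arcs and rays $|\Delta|\ge e^{-b}$, so for $A\ge e^{3b/4}$
\begin{equation}
P(A)=\int_0^\delta\rho(\lambda)\,e^{-\lambda A}\,d\lambda+O\big(e^{b-\delta A/2}\big).
\label{cut2}
\end{equation}

\subsection{Evaluation of the integral along the cut}

Since $\Delta'\simeq\mu$, the function $\Re\Delta(-\lambda+i0)$ has exactly one zero in $(0,\delta]$. We define $\lambda_b$ to be this zero. Eqs.~\eqref{mom} and \eqref{small} give
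\begin{equation}
a\lambda_b=1+O(e^{-(1-\varepsilon)b}),\qquad \Re\Delta(-\lambda+i0)\simeq\mu(\lambda_b-\lambda).
\label{lb}
\end{equation}
For $A\ge e^{3b/4}$ we have $\delta A\gg b$, and also $\delta\gg\lambda_b$. The remainder in Eq.~\eqref{cut2} is therefore negligible compared with $a^{-1}e^{-\lambda_bA}$.

On $(0,\delta]$ we have $\Re\psi\simeq e^{-b}$ by Eq.~\eqref{small}, and $u(-\lambda,b)\simeq\sinh b$ because $\delta b^{n+1}\to0$. Moreover $L\ge e^{2b/(3n)}$, so Eq.~\eqref{tunnel} holds uniformly and $|\Im m|\ll e^{-b}\nu$. Eq.~\eqref{imQ} then takes the form of a narrow resonance:
\begin{equation}
\rho(\lambda)\simeq\frac1{\pi a}\,\frac{\gamma(\lambda)}{(\lambda-\lambda_b)^2+\gamma(\lambda)^2},\qquad
\gamma(\lambda)=\frac{\pi W}{a}\,\nu(\lambda).
\label{lorentz}
\end{equation}
The integrand in Eq.~\eqref{cut2} is positive, so we may estimate its parts separately. Put $h=a^{-2-1/n}$. By Eq.~\eqref{tunnel}, $\gamma\ll h$ on all of $(0,\delta]$. We will also use
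\begin{equation}
F(A)=\frac Aa\Big(\frac A{A_c}\Big)^{\beta-1},\qquad aF'(A)=\beta\Big(\frac A{A_c}\Big)^{\beta-1},
\label{FA}
\end{equation}
and the fact that $F(A)\gg b$ for $A\ge e^{3b/4}$.

\textit{The window $|\lambda-\lambda_b|\le h$.} Across the window $L$ changes by $O(1/a)$, so $\gamma(\lambda)\simeq\gamma(\lambda_b)$. The integral of $\rho$ over the window is therefore asymptotic to $1/a$. For $A\le2A_c$ we have $hA\to0$, and the window contributes $[1+o(1)]\,a^{-1}e^{-\lambda_bA}$. For $A>2A_c$, Eq.~\eqref{FA} gives $(\lambda_b-h)A\ge(1+c)F(A)$. Both the window and the first term of Eq.~\eqref{cross} are then negligible compared with the second term.

\textit{Outside the window.} Here
\begin{equation}
\rho(\lambda)\simeq\frac{W\nu(\lambda)}{a^2(\lambda-\lambda_b)^2}\le e^{Cb}\,\nu(\lambda).
\end{equation}
If $A<A_c/2$, the contribution is at most $e^{Cb-F(A)}$ by Eq.~\eqref{laplace}. Eq.~\eqref{FA} gives $F(A)-\lambda_bA\ge cF(A)\gg b$, so this is negligible compared with $a^{-1}e^{-\lambda_bA}$.

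If $A\ge A_c/2$, then $aF'(A)\le\beta\,2^{1-\beta}<1$, so the saddle point stays away from the resonance. On $|\lambda/F'(A)-1|\le\varepsilon$, the denominator $a^2(\lambda-\lambda_b)^2$ equals $[1-aF'(A)]^2$ up to a factor $1+O(\varepsilon)+o(1)$. The remaining values of $\lambda$ give a relative contribution $O(e^{Cb-c_\varepsilon F(A)})$, which tends to zero. Using Eq.~\eqref{laplace} and then letting $\varepsilon\to0$, we obtain the second term of Eq.~\eqref{cross}. This completes the proof of Eq.~\eqref{cross}. Integrating it shows that the range $A\ge e^{3b/4}$ carries probability $1-o(1)$.

\subsection{First-order transition}

Setting $A=yA_c$ in Eq.~\eqref{cross} gives, for each $y>0$,
\begin{equation}
\lim_{b\to\infty}\Big[-\frac a{A_c}\ln P(yA_c)\Big]=\min\big(y,\;y^{1/(n+1)}\big).
\end{equation}
The slope of this rate function jumps from $1$ to $1/(n+1)$ at $y=1$. At that point the stretched exponential term exceeds Eq.~\eqref{main} by the factor $(1+1/n)^2$, so simply adding an exponential to Eq.~\eqref{main} would give the wrong amplitude.

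For $n>1$, Eq.~\eqref{lb} implies $(\lambda_b-1/a)A_c\to0$, and $\lambda_b$ may be replaced by $1/a$. The formula of \cite{SP} is then asymptotically exact for $e^{3b/4}\le A\le(1-\varepsilon)A_c$, and wrong beyond $A_c$. For the area, $a=be^b$ and $A_c/a=8a/3$. The simulations of the distribution in \cite{SP} use $b=3$, where this ratio is about $160$. Although $b=3$ is finite, this indicates a crossover at probabilities of order $e^{-160}$, far beyond direct sampling.

\section{Functional $A_n$ with $-2<n<0$}
\label{sec:neg}

For negative $n$ the cut is replaced by poles, and the tail is of the Cram\'er type familiar from renewal theory \cite{Feller}. The space $H_0^1(0,\infty)$ embeds compactly in $L^2(x^ndx)$. This follows from Hardy's inequality near the origin, the decay of $x^n$ at infinity, and Rellich's theorem in between. The Dirichlet problem $-f''+f=\lambda x^nf$ therefore has a discrete spectrum $0<\lambda_1<\lambda_2<\cdots$. Its eigenfunctions $f_k$ are orthonormal in $L^2(x^ndx)$, with $f_1>0$, and
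\begin{equation}
G_p(x,y)=\sum_{k\ge1}\frac{f_k(x)f_k(y)}{p+\lambda_k}.
\end{equation}
Since $q\to1$ at infinity, Eq.~\eqref{agmon} shows that $G_p(x,y)$ decays exponentially in $y$, locally uniformly in $p$ away from the poles. By Eq.~\eqref{green}, $\psi$ and $\phi$ are then meromorphic, with poles only at the points $-\lambda_k$. The residue of $\phi$ at $-\lambda_1$ is $f_1(x)\int f_1>0$.

The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Ch.~II, Thm~5b]{Widder}. Hence the averages in Eq.~\eqref{def} converge for $\Re p>-\lambda_1$. It follows that $\phi(-\lambda,b)$ increases strictly from $1-e^{-b}$ to $\infty$ on $[0,\lambda_1)$. The equation
\begin{equation}
\phi(-\lambda_*,b)=1,\qquad 0<\lambda_*<\lambda_1,
\label{root}
\end{equation}
thus has exactly one solution, and $-\lambda_*$ is a simple zero of $\Delta$.

We claim that $\Delta$ has no other zero with $\Re p\ge-\lambda_*$. For $\Re p>-\lambda_*$ we have $|\phi(p,b)|<1$. A zero at $-\lambda_*+it$ with $t\ne0$ would force $tX\in2\pi\mathbb Z$ on almost all attempts that end in a reset. It would therefore produce zeros at all multiples of $t$. This is impossible, because Eq.~\eqref{Gbound} shows that $\phi\to0$ as $|\Im p|\to\infty$, uniformly in vertical strips.

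The same decay leaves only finitely many zeros in any such strip. So $-\lambda_*$ is the only zero with $\Re p\ge-\lambda_*-\varepsilon$, for some $0<\varepsilon<\lambda_1-\lambda_*$. In the strip $-\lambda_*-\varepsilon\le\Re p\le0$, we apply Eq.~\eqref{psibound} with $x_1=x/2$ and use $|\psi(p,x_1)|\le\psi(\Re p,x_1)$. This shows that $Q$ decays exponentially in $|p|^{1/2}$. Shifting the contour in Eq.~\eqref{bromwich} past the pole gives
\begin{equation}
P(A)=R\,e^{-\lambda_*A}\big[1+O(e^{-\varepsilon A})\big],\qquad
R=\frac{\phi(-\lambda_*,b_0)\,\psi(-\lambda_*,b)}{|\partial_p\phi(-\lambda_*,b)|}.
\label{neg}
\end{equation}

The decay length $1/\lambda_*$ exceeds $1/\lambda_1$, which does not depend on $b$. For example, $n=-1$ has $f_1\propto xe^{-x}$ and $\lambda_1=2$. In contrast, for $b_0=b$ the mean $e^b\int G_0(b,y)y^ndy$ tends to zero as $b\to0$. The decay length is therefore not the mean, and their ratio can be arbitrarily large.

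\section{Conclusion}
\label{sec:concl}

We have found the tail of the first-passage functional $A_n$ under Poissonian resetting, including its prefactor. The tail is exponential only for $n\le0$. For $n>0$ it is a stretched exponential with exponent $1/(n+1)$, even though the first-passage time has an exponential tail. Under frequent resetting an exponential law describes the bulk and a long intermediate range. Eq.~\eqref{cross} locates the end of that range and describes the density on both sides of it.

We proved the uniform formula only for $x_0=x_R$, and we did not estimate the rate of convergence in Eqs.~\eqref{main} and \eqref{cross}. Drift and non-Poissonian resetting also remain open. The decomposition into attempts extends to both, but the turning-point calculation would have to be redone.

\appendix

\section{Derivation of Eqs.~\eqref{Gbound} and \eqref{psibound}}
\label{app:A}

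We use an energy estimate of Agmon type \cite{Agmon}. Let $V$ be continuous on $[x_1,\infty)$, with $|V|$ bounded away from zero at infinity. Suppose that for some angle $\sigma$ and some $c>0$
\begin{equation}
\cos\sigma\ge c,\qquad \Re(e^{-i\sigma}V)\ge c|V| .
\label{sector}
\end{equation}
Let $Y''=VY$, and assume that $E(x)=\int_x^\infty(|Y'|^2+|V||Y|^2)$ is finite. Integration by parts gives $-Y'\bar Y(x)=\int_x^\infty(|Y'|^2+V|Y|^2)$, so $cE\le|YY'|$. Consequently
\begin{equation}
-E'\ge2|V|^{1/2}|YY'|\ge2c|V|^{1/2}E .
\end{equation}
We also have $|Y(x)|^2\le2\int_x^\infty|YY'|$. Together these give
\begin{equation}
|Y(x)|^2\inf_{y\ge x}|V(y)|^{1/2}\le E(x)\le E(x_1)\exp\Big(-2c\int_{x_1}^x|V|^{1/2}\Big).
\label{agmon}
\end{equation}
To bound $E(x_1)$, multiply the equation by $x_1+1-x$ and integrate over $[x_1,x_1+1]$. By the Cauchy--Schwarz inequality, $|Y'(x_1)|^2\le J\,E(x_1)$, where $J=1+\int_{x_1}^{x_1+1}|V|$. Combining this with $cE\le|YY'|$,
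\begin{equation}
E(x_1)\le c^{-2}J\,|Y(x_1)|^2,\qquad |Y'(x_1)|\le c^{-1}J\,|Y(x_1)| .
\label{start}
\end{equation}

Now take $V=q$ and $\sigma=\frac12\arg p$, so that $\Re(e^{-i\sigma}q)=(1+|p|x^n)\cos\sigma$. For $p\notin(-\infty,0]$, the form $e^{-i\sigma}\int(f'\bar g'+qf\bar g)$ is coercive on finite-energy functions that vanish at $0$. The Lax--Milgram theorem then gives $G_p$, analytic in $p$. Eq.~\eqref{green} extends $\psi$ and $\phi$, and Eq.~\eqref{agmon} makes the integral for $\phi$ converge locally uniformly.

For $|\arg p|\le2\pi/3$, Eq.~\eqref{sector} holds with $c=1/2$, and $|q|\ge(1+|p|x^n)/2$. Eqs.~\eqref{agmon} and \eqref{start} with $Y=\psi$ give Eq.~\eqref{psibound}.

Let $E_y$ be the energy of $G_p(\cdot,y)$ on the whole half-line. Testing the equation for $G_p$ against $G_p$ itself gives $E_y\le2|G_p(y,y)|$. The first inequality in Eq.~\eqref{agmon} gives $|G_p(y,y)|^2\le\sqrt2\,E_y$. Hence $E_y\le C$. Eq.~\eqref{agmon} with $x_1=y$ now proves Eq.~\eqref{Gbound} for $x\ge y$, and the case $x<y$ follows by symmetry.

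\section{Derivation of Eq.~\eqref{expansion}}
\label{app:B}

Let $n>0$. Let $\tau$ be the first-passage time without resetting, and put $X_\tau=\int_0^\tau x^ndt$. For $\Re z>0$ and $\Re p>0$ define
\begin{equation}
\Psi(z,p;x)=\langle e^{-z\tau-pX_\tau}\rangle_x,\qquad |\Psi|\le e^{-x\sqrt{\Re z}} .
\end{equation}
This function is analytic in $(z,p)$, solves $\Psi''=(z+px^n)\Psi$, and equals $\psi$ at $z=1$. Put
\begin{equation}
N(z,p)=\int_0^\infty\Psi\,dx,\qquad m(z,p)=\partial_x\Psi|_{x=0}=-\int_0^\infty(z+px^n)\Psi\,dx .
\end{equation}
Brownian scaling gives $\Psi(z,p;\omega x)=\Psi(\omega^2z,\omega^{n+2}p;x)$ for $\omega>0$. Hence
\begin{equation}
N(p)=\omega\,N(\omega^2,\omega^{n+2}p),\qquad m(p)=\omega^{-1}m(\omega^2,\omega^{n+2}p).
\label{rotate}
\end{equation}
Call $\omega=|\omega|e^{-i\theta}$ admissible if $|2\theta|<\pi/2$ and $|\arg p-(n+2)\theta|<\pi/2$. On the sector of admissible $\omega$, the right-hand sides of Eq.~\eqref{rotate} are analytic in $\omega$ and constant along rays. They are therefore independent of $\omega$. The choice $\theta=\arg p/(n+4)$ is admissible whenever $|\arg p|<\pi+n\pi/4$, which gives the analytic continuation.

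Splitting the average according to the integer part of $\tau$, and using the Cauchy--Schwarz inequality, gives $\langle e^{-\varepsilon\tau}X_\tau^k\rangle_x\le C_{k,\varepsilon}(1+x)^{nk}e^{-x\sqrt\varepsilon/2}$. We may therefore expand $\exp(-\omega^{n+2}pX_\tau)$ to order $M$ in Eq.~\eqref{rotate}, with $\omega=e^{-i\arg p/(n+4)}$. Since $\Re(\omega^{n+2}p)>0$, the remainder is at most $|pX_\tau|^M/M!$. It contributes $O(|p|^M)$, uniformly for $|\arg p|\le\pi+n\pi/8$. The coefficients are independent of $\omega$ by the same scaling argument. This proves Eq.~\eqref{expansion}.

We record one consequence. The function $\psi=v+mu$ is analytic in its spatial argument away from $0$. Comparing initial values gives, for admissible $\theta$ and $\omega=e^{-i\theta}$,
\begin{equation}
\psi(p,\omega x)=\Psi(\omega^2,\omega^{n+2}p;x),\qquad
|\psi(p,\omega x)|\le e^{-x\sqrt{\cos2\theta}},\qquad
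N(p)=\int_0^{\omega\infty}\psi(p,y)\,dy .
\label{ray}
\end{equation}

\section{Derivation of Eq.~\eqref{tunnel}}
\label{app:C}

Let $p=\lambda e^{i\pi}$, so that $q=1-(y/L)^n$. Put
\begin{equation}
\ell=(L/n)^{1/3},\qquad \xi=(L-y)/\ell,\qquad \theta=\pi/(n+4).
\end{equation}
In the variable $\xi$ the coefficient of the differential equation is $\ell^2q$. It tends to $\xi$ locally uniformly as $L\to\infty$.

The decay in Eq.~\eqref{ray} holds uniformly in a sector around the direction $e^{-i\theta}$. By Cauchy's theorem we may move the path of integration so that it passes through the turning point:
\begin{equation}
N=\int_0^L\psi\,dy+\ell e^{-i\theta}\int_0^\infty Y(t)\,dt,\qquad Y(t)=\psi(p,L+\ell e^{-i\theta}t).
\label{split}
\end{equation}
We analyse $u$ on the first part of the path and $\psi$ on the second, and then match them.

\medskip\noindent\textit{The solution $u$ on $[0,L]$.}
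We use the Liouville--Green theorem \cite[Ch.~6, Thm~2.1]{Olver}. Let $q>0$ be twice continuously differentiable on an interval, and let $\mathcal V=\int|q^{-1/4}(q^{-1/4})''|\,dy$ over that interval. Then $f''=qf$ has solutions
\begin{equation}
q^{-1/4}\exp\Big(\pm\int\sqrt q\,dy\Big)(1+\epsilon_\pm),\qquad
|\epsilon_\pm|,\ \tfrac12q^{-1/2}|\epsilon_\pm'|\le e^{\mathcal V/2}-1 .
\end{equation}
We apply this on $[1,L-T\ell]$, with $T$ large and fixed. The integrand of $\mathcal V$ is at most $C(|q''|q^{-3/2}+q'^2q^{-5/2})$. The part $[1,L/2]$ contributes $O(L^{-n}+L^{-1}\ln L)$. On the rest, $q$ is comparable to $(L-y)/L$, and the contribution is $O(T^{-3/2})+o(1)$.

At $y=1$ we have $u\to\sinh1$ and $u'\to\cosh1$. So, with phases measured from $y=0$, the growing solution enters $u$ with coefficient $\frac12+O(T^{-3/2})+o(1)$. The decaying solution enters with a bounded coefficient.

Define $U(\xi)=u(p,L-\ell\xi)\,e^{-sL}/\sqrt{\pi\ell}$. Since $\int_0^{L-T\ell}\sqrt q\,dy=sL-\frac23T^{3/2}+o(1)$, we obtain
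\begin{equation}
U(T)=\big[1+O(T^{-3/2})+o(1)\big]\Ai(T),
\label{UT}
\end{equation}
and $U'(T)$ stays bounded as $L\to\infty$. Because $\ell^2q\ge c\xi$ on $[0,L]$, we also obtain $U(\xi)\le Ce^{-c\xi^{3/2}}$ for $T\le\xi\le(L-1)/\ell$.

The functions $U$ are thus precompact in $C^1$ on bounded intervals. Every limit is a decaying solution of Airy's equation, hence a multiple of $\Ai$. Eq.~\eqref{UT} holds for all large $T$, so the multiple is one. Dominated convergence now gives
\begin{equation}
U(0)\to\Ai(0),\qquad U'(0)\to\Ai'(0),\qquad \int_0^Lu\,dy\simeq\tfrac13\,\ell\sqrt{\pi\ell}\;e^{sL}.
\label{inner}
\end{equation}

\medskip\noindent\textit{The solution $\psi$ beyond the turning point.}
The function $Y$ solves $Y''=V_LY$, where
\begin{equation}
V_L(t)=e^{i(\pi-3\theta)}\int_0^t\Big(1+\frac\ell L\,t'e^{-i\theta}\Big)^{n-1}dt' .
\end{equation}
The argument of the integrand lies between $0$ and $-(n-1)\theta$, and $|n-1|\theta<\pi$. Hence $|V_L(t)|\ge c$ for $t\ge1$. Moreover, $\arg V_L$ lies between $\pi-3\theta$ and $\pi-(n+2)\theta$, and both of these angles belong to $(0,\pi)$. Eq.~\eqref{sector} therefore holds uniformly in $L$. The energy of $Y$ is finite by Eq.~\eqref{ray}.

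Eqs.~\eqref{agmon} and \eqref{start} give $|Y'(0)|\le C|Y(0)|$ and $|Y(t)|\le C|Y(0)|e^{-ct}$. In particular $Y(0)\ne0$. The functions $Y/Y(0)$ are precompact in $C^1$ on bounded intervals, and every limit is a decaying solution of $Y''=e^{i(\pi-3\theta)}tY$.

The ray corresponds to $\xi=te^{i(\pi-\theta)}$, and the solution of Airy's equation that decays in this direction is $\Omega$ of Eq.~\eqref{Omega}. Writing $Y(0)=\mathcal B\,\Omega(0)$, we conclude that $Y(t)/\mathcal B\to\Omega(te^{i(\pi-\theta)})$, together with its derivative. Dominated convergence and a rotation of the ray to $\arg\xi=2\pi/3$ give
\begin{equation}
\ell e^{-i\theta}\int_0^\infty Y\,dt\simeq-\mathcal B\,\ell\int_0^{e^{2\pi i/3}\infty}\Omega(\xi)\,d\xi=-\frac{2i}3\,\mathcal B\,\ell .
\label{outer}
\end{equation}

\medskip\noindent\textit{Matching.}
The Wronskian $u'\psi-u\psi'$ equals one. We evaluate it at $y=L$, using Eq.~\eqref{inner} and $\Ai\,\Omega'-\Ai'\,\Omega=1/\pi$. This gives $\mathcal B\simeq\sqrt{\pi\ell}\,e^{-sL}$, and hence
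\begin{equation}
\Im\psi(p,L)\simeq-\sqrt{\pi\ell}\;e^{-sL}\Ai(0).
\end{equation}
On the real axis $\Im\psi=u\,\Im m$. Dividing by $u(p,L)\simeq\sqrt{\pi\ell}\,e^{sL}\Ai(0)$ gives $\Im m\simeq-e^{-2sL}$. Finally, Eqs.~\eqref{split}, \eqref{inner} and \eqref{outer} give
\begin{equation}
\Im N\simeq-\Big(\frac13+\frac23\Big)\sqrt\pi\,\ell^{3/2}e^{-sL}=-\sqrt{\frac{\pi L}n}\;e^{-sL},
\end{equation}
which is Eq.~\eqref{tunnel}.

\end{document}
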